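\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\spn}{span}

\title[Optimal shape theorems for RWRP]{Optimal moment conditions and boundary behavior in the shape theorem for random walk in a random potential}
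\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quenched Lyapunov exponent of a lattice walk with an arbitrary finite set of steps in a stationary potential, at positive and at zero temperature. Janjigian, Nurbavliyev, and Rassoul-Agha proved a shape theorem in the interior of the cone of accessible directions, under a hypothesis that couples moments with mixing. We show that no mixing is needed if the positive part of the potential lies in the Lorentz space $L^{k,1}$, where $k$ is the dimension of the cone, and that no weaker condition on its distribution is enough. For independent weights, one moment of the positive part suffices, the exponent is continuous up to the boundary, and the shape theorem holds on the whole cone. At zero temperature the last two statements carry a nondegeneracy assumption when the cone contains a line.
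\end{abstract}

\maketitle

\section{Introduction}

Directed and undirected polymers, first-passage percolation (FPP), and last-passage percolation are all instances of a random walk in a random potential. In each of them the cost $a(0,x)$ of traveling from $0$ to $x$ grows linearly along rays, at a rate $\alpha$ called the quenched Lyapunov exponent. A shape theorem says that $a(0,x)=\alpha(x)+o(|x|)$ uniformly in the direction of $x$.

For an arbitrary finite set of steps, such a theorem was proved by Janjigian, Nurbavliyev, and Rassoul-Agha \cite[Theorem 2.7]{JNR}. It has two restrictions. First, the positive part $V^+$ of the potential must belong to a class $\cL$, defined by uniform control of its sums along all lattice segments. No moment condition short of boundedness implies this, and for finitely dependent potentials it is verified in \cite{JNR} under $d+\e$ moments. Second, the direction of $x$ must stay away from the boundary of the cone generated by the steps. Remark 2.10 of \cite{JNR} suggests that the second restriction can be lifted for i.i.d.\ weights with $d+\e$ moments if the cone contains no line. The later paper \cite{GJR} points out that continuity of the exponent up to the boundary is not known in general.

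We address both restrictions. With $k$ the dimension of the cone, our results are as follows.
\begin{center}
\begin{tabular}{lll}
Dependence & Condition on $V^+$ & Shape theorem holds on\\ \hline
stationary & $L^{k,1}$ & the interior, with two-sided bounds at the boundary\\
finite range & $L^k$ & the whole cone\\
independent & $L^1$ & the whole cone
\end{tabular}
\end{center}
None of the three moment conditions can be weakened, and in the first row the boundary cannot be included. Theorem \ref{th:stat} contains the shape theorem of \cite{JNR}. Theorem \ref{th:indep} proves the statement suggested there, with one moment of $V^+$ in place of $d+\e$, and extends it to cones that contain lines. We also remove the extra moment hypothesis from the shape theorem for the Green's function.

There are two main technical points. The first is that near the boundary a path has little room to avoid large weights. We route it through a flag of sublattices. On a sublattice of dimension $i$ the path has $i$ dimensions in which to spread, and only $O(n^{i-1})$ lines have to be controlled. The second is that, when loops are allowed, a path can return many times to a favorable region. We handle this with a block argument whose blocks are flat and parallel to the face being approached.

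\subsection*{Previous work}
For nearest-neighbor FPP with i.i.d.\ weights the optimal moment condition is due to Cox and Durrett \cite{CD} and Kesten \cite{Kes}. We use their device of gaining moments from disjoint paths. Zerner proved shape theorems for the simple random walk in an i.i.d.\ potential \cite{Zer1} and for random walk in an i.i.d.\ random environment \cite{Zer2}. Mourrat \cite{Mou} found the optimal conditions in the former model.

For stationary undirected FPP, Boivin \cite{Boi} proved the shape theorem under the $L^{d,1}$ condition. The same condition appears for additive cocycles in Boivin and Derriennic \cite{BD} and for symmetric semimetrics in Bj\"orklund \cite{Bj}. From these works we take the idea of combining a maximal function with the ergodic theorem along a ray, and the idea of averaging over paths. They concern processes defined between all pairs of sites, as does the work of Coletti and de Lima \cite{CL} on asymmetric costs.

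For the steps $e_1,\dots,e_d$ and i.i.d.\ vertex weights at zero temperature, Martin \cite{Mar04} proved continuity at the boundary and the shape theorem on the closed orthant. He also remarked that a first moment suffices for directed FPP with nonnegative weights, so that special case of Theorem \ref{th:indep} is not new. Rassoul-Agha and Sepp\"al\"ainen \cite{RS} gave conditions for continuity up to the boundary for paths of restricted length. Kazakevi\v{c}ius \cite{Kaz} treated subadditive functions on vector semigroups under an independence assumption and $k$ moments, and we claim no novelty for interior directions in the second row of the table. Our approximation by rational directions follows \cite{JNR}. The block argument is in the spirit of the lower-tail estimates of \cite{GK,Kes}.

\section{Setting, notation, and main results}\label{sec:set}

Let $\Z^d$ act on a probability space $(\Omega,\mathfrak S,\P)$ by measure-preserving maps $T_x$. Ergodicity is not assumed. Fix a finite set $\cR\subset\Z^d$ of steps, a probability vector $p$ on $\cR$ with positive entries, and a measurable potential $V:\Omega\times\cR\to\R$. Write $V_x(z)=V(T_x\w,z)$, and $|x|$ for the $\ell^1$ norm.

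A path $x_{0:n}$ is admissible if its steps $z_i=x_i-x_{i-1}$ lie in $\cR$. Its weight is
\[W(x_{0:n})=\prod_{i=1}^n p(z_i)e^{-V_{x_{i-1}}(z_i)}.\]
Let $\Pi_{x,y}$ be the set of admissible paths that start at $x$ and end at their first visit to $y$. In particular, $\Pi_{x,x}$ contains only the path of length zero. When $\Pi_{x,y}\neq\varnothing$ put
\[a(x,y)=-\log\sum_{x_{0:n}\in\Pi_{x,y}}W(x_{0:n}),\qquad
a_\infty(x,y)=\inf_{x_{0:n}\in\Pi_{x,y}}\sum_{i=1}^nV_{x_{i-1}}(z_i).\]
The Green's function $g(x,y)$ is the total weight of all admissible paths from $x$ to $y$.

Let $\cC_+$ be the convex cone generated by $\cR$. Its smallest face is the subspace $\cC_0=\cC_+\cap(-\cC_+)$, and $\cR_0=\cR\cap\cC_0$ is the set of steps that occur in loops. Throughout we fix a face $\cA\ne\{0\}$ of $\cC_+$, possibly $\cC_+$ itself, and set
\[k=\dim\cA,\qquad \cR'=\cR\cap\cA,\qquad r=\max_{z\in\cR'}|z|.\]
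Let $S$ and $\cG'$ be the additive semigroup (with $0$) and the group generated by $\cR'$. A path whose displacement lies in a face uses only steps from that face. Accordingly, all hypotheses on $V$ refer only to $z\in\cR'$. For $\delta>0$, $\cA_\delta$ is the set of nonzero $\xi\in\cA$ such that $\xi/|\xi|$ is at distance at least $\delta$ from $\cA\setminus\ri\cA$.

\medskip\noindent\textbf{Standing assumptions.} We assume that $V^+\in L^1$ and that one of the following holds.
\begin{enumerate}[label=(N\arabic*)]
\item $V$ is bounded below by a constant, and $V(\cdot,z)\ge0$ for $z\in\cR_0$.
\item $\cR_0=\varnothing$, and there are constants $\Gamma_K\to0$, as $K\to\infty$, such that almost surely
\[\varlimsup_{n\to\infty}\frac1n\max_{x_{0:n}}\sum_{i=1}^n\bigl(V_{x_{i-1}}(z_i)+K\bigr)^-\le\Gamma_K.\]
The maximum is over paths from $0$ with steps in $\cR'$.
\end{enumerate}

\begin{remark}
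(N1) is hypothesis (i) of \cite[Theorem 2.7]{JNR}. Hypothesis (ii) there concerns a directed walk and a local potential in a finitely dependent environment, with $V^-\in L^q$ for some $q>d$. (It is printed with $V^+$, but its proof, \cite[Lemma 3.12]{JNR}, uses $V^-$.) It implies (N2), because \cite[Lemma 3.1]{RS} allows $\Gamma_K=C\int_K^\infty\P(\max_zV^-_0(z)\ge s)^{1/d}\,ds$. For i.i.d.\ vertex weights, (N2) can be checked under weaker tail conditions by the lattice animal bounds of \cite{Mar02,BSV}.
\end{remark}

Lemma \ref{lm:alpha} constructs a random, positively homogeneous function $\alpha:\cA\to\R$ with $a(0,nx)/n\to\alpha(x)$ for all $x\in S$. It is convex and continuous on the relative interior of each face, and $|\alpha(\xi)|\le C(\w)|\xi|$ with $C$ integrable. On $\ri\cA$ it is deterministic if $\P$ is ergodic under $\{T_z:z\in\cR'\}$. The restriction of $\alpha$ to $\ri\cA$ has a continuous extension to $\cA$, denoted by $\bar\alpha$. The functions $\alpha_\infty$ and $\bar\alpha_\infty$ are built in the same way from $a_\infty$. We consider three statements.
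\begin{enumerate}[label=(S\arabic*)]
\item Whenever $x_n\in S$, $|x_n|\to\infty$, and $x_n/|x_n|\to\xi$,
\[\bar\alpha(\xi)\le\varliminf_{n\to\infty}\frac{a(0,x_n)}{|x_n|}\le\varlimsup_{n\to\infty}\frac{a(0,x_n)}{|x_n|}\le\alpha(\xi).\]
\item For every $\delta>0$, $|a(0,x)-\alpha(x)|/|x|\to0$ as $|x|\to\infty$ in $S\cap\cA_\delta$.
\item $\alpha$ is continuous on $\cA$, and $|a(0,x)-\alpha(x)|/|x|\to0$ as $|x|\to\infty$ in $S$.
\end{enumerate}
The shape theorem of \cite{JNR} is (S2). By compactness of the unit sphere, (S1) implies (S2), and (S1) together with $\alpha=\bar\alpha$ implies (S3).

A nonnegative random variable $Y$ is in $L^{k,1}$ if $\int_0^\infty\P(Y>s)^{1/k}\,ds<\infty$. This holds if $Y\in L^q$ for some $q>k$. Our first result requires only stationarity.

\begin{theorem}\label{th:stat}
Suppose that one of the following holds.
\begin{enumerate}[label={\rm(\alph*)}]
\item $V^+\in L^{k,1}$.
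\item For each $z\in\cR'\setminus\{0\}$, almost surely
\[N_z=\sup_{n\ge1}\ \max_{x\in S,\,|x|\le n}\ \frac1n\sum_{t=0}^nV^+_{x+tz}(z)<\infty.\]
\end{enumerate}
Then {\rm(S1)} and {\rm(S2)} hold almost surely, for both $a$ and $a_\infty$.
\end{theorem}

The class $\cL$ hypothesis of \cite{JNR} asks that
$\varlimsup_n\max_{x\in S,|x|\le n}n^{-1}\sum_{0\le t\le\e n}V^+_{x+tz}(z)$
tend to $0$ as $\e\to0$, and imposes a similar condition on the zero step. Cutting a segment into pieces shows that it implies (b).

\begin{example}
Let $\cR=\{e_1,e_2\}$, $V_x(e_2)=0$, and $V_x(e_1)=\w_{x\cdot e_2}$, with $(\w_i)_{i\in\Z}$ i.i.d.\ exponential. Condition (a) holds, while (b) fails, and hence so does the class $\cL$ hypothesis. Here $a_\infty(0,(n,m))=n\min_{0\le i\le m}\w_i$. Thus $\bar\alpha_\infty=0$ and $\alpha_\infty(e_1)=\w_0$. Both bounds in (S1) are attained at $\xi=e_1$, and the limit in (S3) fails along $x=(n,1)$. The same happens for uniform $\w_i$, so boundedness does not help at the boundary.
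\end{example}

Condition (a) is the best possible condition on the distribution of $V^+$.

\begin{theorem}\label{th:sharp}
Let $k\ge2$ and let $\mu$ be a probability measure on $[0,\infty)$ with $\int_0^\infty\mu(s,\infty)^{1/k}ds=\infty$. There is a stationary mixing field $(\w_x)_{x\in\Z^d}$ with marginal $\mu$ such that, for $V_x(z)=\w_x$ and all small $\delta>0$, almost surely
\[\varlimsup_{|x|\to\infty,\ x\in S\cap\cA_\delta}\frac{a(0,x)}{|x|}
=\varlimsup_{|x|\to\infty,\ x\in S\cap\cA_\delta}\frac{a_\infty(0,x)}{|x|}=\infty.\]
\end{theorem}

Say that $V$ has \emph{finite range} if, for some $R$, the restrictions of the field $x\mapsto(V_x(z))_{z\in\cR'}$ to any two sets at distance greater than $R$ are independent. Say that $V$ has \emph{independent weights} if, in addition, for every linearly independent $Z\subset\cR'$ the vectors $(V_x(z))_{z\in Z}$ are independent as $x$ ranges over the group generated by $Z$. This covers i.i.d.\ vertex weights, i.i.d.\ directed or undirected edge weights, and i.i.d.\ vectors $(V_x(z))_{z\in\cR}$.

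\begin{theorem}\label{th:indep}
Suppose that either $V$ has independent weights, or $V$ has finite range and $V^+\in L^k$. Then $\alpha$ and $\alpha_\infty$ are deterministic, and almost surely the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item {\rm(S1)} and {\rm(S2)} hold for $a$ and for $a_\infty$.
\item {\rm(S3)} holds for $a$.
\item {\rm(S3)} holds for $a_\infty$, provided that $\cA=\cC_0$ or
\begin{equation}\label{ND}
\alpha_\infty(\xi)+\alpha_\infty(-\xi)>0\quad\text{for all }\xi\in\cC_0\setminus\{0\}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{ND} is empty if $\cA$ contains no line. It also holds if $V$ is bounded away from $0$ on $\cR_0$. We do not know whether it can be dropped.
\end{remark}

\begin{remark}
Both moment conditions are optimal. Let $\w_x\ge0$ be i.i.d. If $\cR=\{e_1,\dots,e_d\}$ and $V_x(z)=\w_x$, then $a(0,ne_1)/n\to\infty$ unless $\E[\w_0]<\infty$. For any $\cR$, the potential $V_x(z)=\w_{x+z}$ has finite range and $a(0,x)\ge\w_x$ for $x\ne0$. By the Borel--Cantelli lemma, (S2) then fails unless $\E[\w_0^k]<\infty$.
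\end{remark}

\begin{remark}
A random walk in a random environment $(\pi_z)_{z\in\cR}$ corresponds to $V=\log p(z)-\log\pi_z$, which need not satisfy (N1). However, Sections \ref{sec:lyap}--\ref{sec:indep} use (N1) only to obtain subadditivity and $a\ge0$, and both are clear for hitting probabilities. So Theorems \ref{th:stat} and \ref{th:indep}(a) also hold for $a$ in that model. In an i.i.d.\ nearest-neighbor environment the shape theorem thus needs only $\E|\log\pi_z|<\infty$, where \cite{Zer2} assumes $d$ moments.
\end{remark}

For recurrent walks, \cite[Theorem 2.16]{JNR} transfers the shape theorem to $g$ under a moment condition on the distance to the nearest site with potential at least $\e$. Finiteness of $g$ is in fact enough.

\begin{theorem}\label{th:green}
If $g(0,0)<\infty$ almost surely, then almost surely $\log g(0,x)+a(0,x)=o(|x|)$ as $|x|\to\infty$ in $S$. Hence the conclusions of Theorems \ref{th:stat} and \ref{th:indep} for $a$ also hold for $-\log g$.
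\end{theorem}

In the proofs, $C$ and $c$ denote positive constants that may change from line to line. We write the arguments for $a$. They apply to $a_\infty$ if the factors $p(z)$ are dropped from $W$ and the total weight of a set of paths is read as the supremum of their weights. The only exception is flagged in Section \ref{sec:cont}. The ergodic theorems we use can be found in \cite{Kre}.

\section{The quenched Lyapunov exponent and a criterion for the shape theorem}\label{sec:lyap}

Faces of polyhedral cones are exposed. So for each face $F$ of $\cA$ there is a vector $\hat u_F$ with
\begin{equation}\label{expose}
\hat u_F\cdot z=0\ \text{ for }z\in\cR'\cap F,\qquad \hat u_F\cdot z\ge1\ \text{ for }z\in\cR'\setminus F.
\end{equation}
Adding $\lambda\hat u_{\cC_0}\cdot z$ to $V$ adds the same linear function to $a$ and to $\alpha$, and affects no hypothesis or conclusion. Under (N1) we may and do assume that
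\begin{equation}\label{normal}
V\ge0\ \text{ on }\cR',\qquad V\ge1\ \text{ on }\cR'\setminus\cR_0.
\end{equation}
Then $e^{-a(x,y)}$ is the probability of reaching $y$ for the Markov chain that starts at $x$, steps from $u$ to $u+z$ with probability $p(z)e^{-V_u(z)}$ for $z\in\cR'$, and is killed otherwise. So $a\ge0$, and the strong Markov property gives
\begin{equation}\label{sub}
a(x,y)\le a(x,u)+a(u,y)\qquad\text{if }u-x,\ y-u\in S.
\end{equation}
For $a_\infty$ this follows by concatenating paths, since $V\ge0$. Under (N2) there are no loops, and \eqref{sub} again follows by concatenation. In that case a path from $0$ to $x$ has at most $C|x|$ steps by \eqref{expose}. Since $a\ge a_\infty$, in both cases almost surely
\begin{equation}\label{lower}
\varliminf_{|x|\to\infty,\ x\in S}a(0,x)/|x|\ge-C.
\end{equation}
Put $f(x)=\max_{z\in\cR'}\{V_x^+(z)-\log p(z)\}$, which is integrable. Then
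\begin{equation}\label{onestep}
a(x,x+z)\le V_x^+(z)-\log p(z)\le f(x)\qquad\text{for }z\in\cR'.
\end{equation}

The next lemma is essentially contained in \cite[Section 3]{JNR}. We include a short proof.

\begin{lemma}\label{lm:alpha}
There are functions $\alpha$ and $\bar\alpha$ with the properties listed in Section \ref{sec:set}.
\end{lemma}

\begin{proof}
Let $\cI_x$ be the $\sigma$-algebra of $T_x$-invariant events. By Kingman's theorem and \eqref{lower}, $\alpha(x)=\lim_n a(0,nx)/n$ exists for $x\in S$ and satisfies
$-C|x|\le\alpha(x)\le\E[a^+(0,x)\,|\,\cI_x]$.
By Carath\'eodory's theorem, each rational point of $\cA$ has a positive integer multiple in $S$. So $\alpha$ extends to the rational points by homogeneity.

Let $F$ be a face, $x\in S\cap\ri F$, and $z\in\cR'\cap F$. For small rational $\e>0$ the point $x-\e z$ is a rational point of $F$. Hence $mx-z\in S$ for some $m\in\N$, and
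\[a(0,(n+m)x)\le a(0,z)+a(z,z+nx)+a^+(z+nx,(n+m)x).\]
The last term is stationary in $n$ and integrable, so it is $o(n)$. Thus $\alpha(x)\le\alpha(x)\circ T_z$. The two sides have the same law, so they are equal. Therefore $\alpha(x)$ is measurable with respect to the $\sigma$-algebra $\cI_F$ of events invariant under all $T_z$, $z\in\cR'\cap F$. Conditioning on $\cI_F$ and using \eqref{onestep} and Lemma \ref{lm:flag} gives $\alpha(x)\le C|x|\,\E[f(0)\,|\,\cI_F]$.

For $x,y\in S\cap\ri F$ we have $a(0,n(x+y))\le a(0,nx)+a(0,ny)\circ T_{nx}$. By the invariance just proved, the last term divided by $n$ tends to $\alpha(y)$ in probability. Hence $\alpha(x+y)\le\alpha(x)+\alpha(y)$.

So $\alpha$ is convex and locally bounded on the rational points of $\ri F$. It is therefore locally Lipschitz there and extends continuously to $\ri F$. Finally, a convex function on the relative interior of a polyhedron that is bounded on bounded sets extends continuously to the polyhedron \cite[Theorems 10.3 and 20.5]{Roc}. This gives $\bar\alpha$.
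\end{proof}

\begin{lemma}\label{lm:rec}
Let $M$ be a finite random variable. Almost surely, for every $y\in\Z^d$ and every sequence $t_n\to\infty$, there are integers $m_n$ with $m_n/t_n\to1$ and $M(T_{m_ny}\w)\le\lceil M(\w)\rceil$.
\end{lemma}

\begin{proof}
For each integer $K$, $\P(M\le K\,|\,\cI_y)>0$ almost surely on $\{M\le K\}$. By Birkhoff's theorem, on this event the set $\{m\in\N:M(T_{my}\w)\le K\}$ has a positive density. The ratios of its consecutive elements therefore tend to $1$.
\end{proof}

The bound in this lemma does not depend on $y$. This is why no ergodicity is needed in the following criterion.

\begin{proposition}\label{pr:crit}
Let $\varphi\ge0$ be a random variable. Suppose there is a finite random variable $M\ge0$ such that almost surely
\begin{equation}\label{LG}
a(0,x)\le M|x|\quad\text{and}\quad a(-x,0)\le\varphi(T_{-x}\w)+M|x|\qquad\text{for all }x\in S.
\end{equation}
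Then almost surely the upper bound in {\rm(S1)} holds for all sequences, and the lower bound holds for all sequences with $\varphi(T_{x_n}\w)=o(|x_n|)$.
\end{proposition}

\begin{proof}
Fix $\w$ for which Lemmas \ref{lm:alpha} and \ref{lm:rec} hold, and for which \eqref{sub} and \eqref{LG} hold at all shifts of $\w$. Let $K=\lceil M(\w)\rceil$. It suffices to show that every sequence as in the statement has a subsequence along which the bounds hold. By Lemma \ref{lm:flag}, write $x_n=\sum_{z\in\cR'}b_{n,z}z$ with integers $0\le b_{n,z}\le C|x_n|$. Pass to a subsequence along which $b_{n,z}/|x_n|\to\gamma_z$ for all $z$. Then $\xi=\sum_z\gamma_zz$.

Given rationals $\gamma'_z\ge0$, put $\zeta=\sum_z\gamma_z'z$. Take $q\in\N$ with all $q\gamma_z'$ integers, and let $y=q\zeta\in S$. Lemma \ref{lm:rec} gives $m_n\sim|x_n|/q$ with $M(T_{m_ny}\w)\le K$. Then
\[a(0,m_ny)/|x_n|\to\alpha(\zeta)\quad\text{and}\quad|x_n-m_ny|/|x_n|\to|\xi-\zeta|.\]

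For the upper bound take $0<\gamma_z'<\gamma_z$ if $\gamma_z>0$, and $\gamma'_z=0$ otherwise. Then $\zeta$ and $\xi$ lie in the relative interior of the same face. For large $n$ we have $x_n-m_ny\in S$, and so
\[a(0,x_n)\le a(0,m_ny)+K|x_n-m_ny|.\]
Thus $\varlimsup a(0,x_n)/|x_n|\le\alpha(\zeta)+K|\xi-\zeta|$. As $\gamma'\to\gamma$, the right side tends to $\alpha(\xi)$.

For the lower bound take $\gamma_z'>\gamma_z$ for all $z\in\cR'$. Then $\zeta\in\ri\cA$. For large $n$ we have $m_ny-x_n\in S$, and so
\[a(0,m_ny)\le a(0,x_n)+\varphi(T_{x_n}\w)+K|x_n-m_ny|.\]
Thus $\varliminf a(0,x_n)/|x_n|\ge\alpha(\zeta)-K|\xi-\zeta|$. As $\gamma'\to\gamma$, the right side tends to $\bar\alpha(\xi)$.
\end{proof}

We end the section by reducing \eqref{LG} to a statement about orthants. Given linearly independent $z_1,\dots,z_j\in\cR'$, identify the group they generate with $\Z^j$, so that $z_i=e_i$. View $\Z^i$ as the subgroup generated by $e_1,\dots,e_i$, and put $v_i=e_1+\dots+e_i$. A \emph{flag point} is a point $\sum_{i=1}^jc_iv_i$ with $c_i\in\Z_+$.

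By Lemma \ref{lm:flag}, every $x\in S$ has the form $x_0+x'$, where $x_0$ lies in a fixed finite subset of $S$ and $x'$ is a flag point for some choice of $z_1,\dots,z_j$. By \eqref{sub},
\[a(0,x)\le a(0,x_0)+a(0,x')\circ T_{x_0},\qquad a(-x,0)\le a(-x',0)\circ T_{-x_0}+a(-x_0,0).\]
There are finitely many choices of $x_0$ and of $z_1,\dots,z_j$. So it is enough to prove \eqref{LG} for the flag points of one fixed tuple $z_1,\dots,z_j$.

\section{Proofs of Theorems \ref{th:stat} and \ref{th:sharp}}\label{sec:stat}

A path in $\Z^j$ is called directed if its steps lie in $\{e_1,\dots,e_j\}$. Let $B^i_n=\{0,\dots,n\}^i$.

\begin{lemma}\label{lm:morrey}
Let $w$ and $w+cv_i$ lie in $B_n^i$, with $c\in\N$. There is a directed path $\pi$ between them with
\[\sum_{u\in\pi}f(u)\le C\int_0^\infty\#\{u\in B_n^i:f(u)>s\}^{1/i}\,ds.\]
\end{lemma}

\begin{proof}
Let $\theta$ be uniform on $[1/3,2/3]^i$. Consider the polygonal curve from $w$ through $w+c\theta$ to $w+cv_i$. Its coordinates are nondecreasing. Follow their integer parts along the curve, and increase them one at a time when several change together. This gives a random directed path $\pi\subset B_n^i$ from $w$ to $w+cv_i$ that stays within distance $i$ of the curve.

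The first segment can pass within distance $i$ of a site $u\ne w$ only if the angle between $\theta$ and $u-w$ is at most $C/(1+|u-w|)$. This has probability at most $C(1+|u-w|)^{1-i}$. The second segment is symmetric, because $v_i-\theta$ has the law of $\theta$. Hence
\[P(u\in\pi)\le C(1+|u-w|)^{1-i}+C(1+|u-w-cv_i|)^{1-i}.\]
For a finite set $A\subset\Z^i$, comparison with a ball gives $\sum_{u\in A}(1+|u-w|)^{1-i}\le C(\#A)^{1/i}$, and likewise for the second term. Apply this to the level sets of $f$ and integrate over the level. The average over $\theta$ of $\sum_{u\in\pi}f(u)$ then obeys the stated bound, and so does the sum for some $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stat}]
We verify \eqref{LG} with $\varphi=0$ for flag points.

Assume (a). Then $f(0)\in L^{k,1}$, and so $f(0)\in L^{i,1}$ for all $i\le k$. Put
\[A_n(s)=\frac{\#\{u\in B^i_n:f(u)>s\}}{\#B_n^i},\qquad H_i=\sup_{n\ge1}\int_0^\infty A_n(s)^{1/i}\,ds.\]
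$H_1$ is the supremum of the ergodic averages of $f$ along $e_1$, so it is finite. For $i\ge2$, Wiener's maximal inequality gives $\P(\sup_nA_n(s)>\lambda)\le C\P(f(0)>s)/\lambda$. Therefore
\[\E\Bigl[\sup_nA_n(s)^{1/i}\Bigr]\le\int_0^\infty\min\{1,C\P(f(0)>s)t^{-i}\}\,dt\le C\,\P(f(0)>s)^{1/i}.\]
Integrating over $s$ shows that $\E[H_i]<\infty$.

Let $x=\sum_ic_iv_i$ and $n=\sum_ic_i\le C|x|$. Travel from $0$ to $x$ in $j$ legs, the $i$th with displacement $c_iv_i$. Both ends of the $i$th leg lie in $B_n^i$. By Lemma \ref{lm:morrey}, there is a directed path from $0$ to $x$ on which the sum of $f$ is at most $Cn(H_1+\dots+H_j)$. By \eqref{sub} and \eqref{onestep}, this bounds $a(0,x)$. The same argument for the field $u\mapsto f(-u)$ bounds $a(-x,0)$.

Assume (b). We first show that $S$ can be replaced by $\cG'$ in the definition of $N_z$. Let $y=\sum_{z'\in\cR'}z'$. Every $u\in\cG'$ with $|u|\le n$ is an integer combination of $\cR'$ with coefficients at most $C_1n$ in absolute value. So $u+my\in S$ for $m\ge C_1n$. By Lemma \ref{lm:rec}, for all large $n$ there is $m\in[C_1n,2C_1n]$ with $N_z(T_{-my}\w)\le\lceil N_z(\w)\rceil$. Since $|u+my|\le Cn$, we get
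\[\sum_{t=0}^nV^+_{u+tz}(z)\le Cn\lceil N_z\rceil\qquad\text{for all }u\in\cG'\text{ with }|u|\le n.\]
For a flag point $x$, one can travel from $0$ to $x$, and from $-x$ to $0$, along $j$ straight segments that lie within distance $C|x|$ of the origin. Now \eqref{LG} follows from \eqref{sub} and \eqref{onestep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
For $i\ge0$ let $\mu_i=\mu[2^i,2^{i+1})$. Since
\[\int_1^\infty\mu(s,\infty)^{1/k}ds\le\sum_{i\ge0}2^i\sum_{l\ge i}\mu_l^{1/k}\le2\sum_{l\ge0}2^l\mu_l^{1/k},\]
the last series diverges. Split $\{i:\mu_i>0\}$ into disjoint finite sets $I_1,I_2,\dots$ with $\sum_{i\in I_m}2^i\mu_i^{1/k}\ge m$. Take $C_0\ge1$ such that $\#\{u\in\cG':|u|\le t\}\le C_0t^k$ for $t\ge1$. Choose increasing integers $n_m$ so large that
\[t_i:=n_m(\mu_i/C_0)^{1/k}\ge r\qquad\text{for all }i\in I_m.\]

Independently for all $x\in\Z^d$ and $m\ge1$, declare $x$ an $m$-trap with probability $n_m^{-k}$. Say that $u$ is $i$-covered, for $i\in I_m$, if some $m$-trap $x$ has $u-x\in\cG'$ and $|u-x|\le t_i$. This has probability at most $\mu_i$. Let $Y_u$ be the supremum of $2^i$ over those $i$ for which $u$ is $i$-covered, and $Y_u=0$ if there are none.

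Then $\P(Y_u\ge2^i)\le\mu[2^i,\infty)$, so $Y_u$ is stochastically dominated by $\mu$. Using an extra independent uniform variable at each site, define $\w_u\ge Y_u$ with law $\mu$. The field $\w$ is a factor of an i.i.d.\ field, hence mixing.

Let $x\in S$ be an $m$-trap with $|x|\ge n_m$, and let $i\in I_m$. A path from $0$ to $x$ has at least $t_i/r$ steps, and its last $\lfloor t_i/r\rfloor\ge t_i/(2r)$ steps start at $i$-covered sites. A finite sum of distinct powers of $2$ is at most twice its largest term. Hence
\[a(0,x)\ge a_\infty(0,x)\ge\frac1{4r}\sum_{i\in I_m}2^it_i\ge c\,m\,n_m.\]
The semigroup $S$ contains the semigroup generated by $k$ linearly independent steps. So for small $\delta$ and large $m$, the set $\{x\in S\cap\cA_\delta:n_m\le|x|\le2n_m\}$ has at least $cn_m^k$ points. It therefore contains an $m$-trap with probability bounded away from $0$. These events are independent, so infinitely many of them occur.
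\end{proof}

\section{Independent weights and the proof of Theorem \ref{th:indep}(a)}\label{sec:indep}

In this section and the next, $V$ satisfies the hypotheses of Theorem \ref{th:indep}. The field $V$ is then mixing, so $\alpha$ is deterministic. We assume (N1), normalized as in \eqref{normal}. The case (N2) is treated at the end of Section \ref{sec:cont}.

\begin{lemma}\label{lm:lines}
Let $(Y(w))_{w\in\Z^i}$ be stationary, nonnegative, and finitely dependent, with $\E[Y(0)^i]<\infty$. For $v\in\Z^i\setminus\{0\}$, almost surely
\[\sup_{n\ge1}\ \max_{|w|\le n}\ \frac1n\sum_{t=0}^nY(w+tv)<\infty.\]
\end{lemma}

\begin{proof}
By monotonicity it suffices to consider $n=2^m$. The segments in question lie on $O(n^{i-1})$ lines. So there is a family of $O(n^{i-1})$ arithmetic progressions with $n$ terms, along each of which $Y$ is i.i.d., such that every segment is covered by a bounded number of them.

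Let $\Sigma_l$ be a sum of $l$ independent copies of $Y(0)$, and put $\nu=\E[Y(0)]+1$. The Baum--Katz theorem \cite{BK} states that $\E[Y(0)^i]<\infty$ implies $\sum_ll^{i-2}\P(\Sigma_l>\nu l)<\infty$. For $2^m\le l<2^{m+1}$ we have $\P(\Sigma_{2^m}>2\nu2^m)\le\P(\Sigma_l>\nu l)$. Hence
\[\sum_m2^{m(i-1)}\P(\Sigma_{2^m}>2\nu2^m)<\infty,\]
and the Borel--Cantelli lemma finishes the proof.
\end{proof}

If $V$ has finite range and $V^+\in L^k$, apply the lemma on $\cG'\cong\Z^k$. It gives condition (b) of Theorem \ref{th:stat}, and hence (S1). For the rest of the section, assume that $V$ has independent weights.

\begin{lemma}\label{lm:spine}
The bounds \eqref{LG} hold with $\varphi=f(0)$.
\end{lemma}

\begin{proof}
Fix $z_1,\dots,z_j$, and let $\tilde f(u)=\max_{i\le j}\{V_u^+(z_i)-\log p(z_i)\}\le f(u)$. These variables are i.i.d.\ and integrable on $\Z^j$. Let $D(u,v)$ be the minimum, over directed paths from $u$ to $v$, of the sum of $\tilde f$ over the vertices other than $u$ and $v$. Then $a(u,v)\le f(u)+D(u,v)$. It suffices to show that $D(0,x)/|x|$ is almost surely bounded over nonzero flag points. Reflection then gives the same for $D(-x,0)/|x|$.

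For $1\le i\le j$ and $w\in\Z^i$ define
\[Y_i(w)=\sum_{y\in\{1,\dots,2j\}^i}D(w-y,w)+\sum_{\substack{A\subset\{0,\dots,j-1\}^i\\ \#A=j}}\ \min_{u\in A}\tilde f(w-u).\]
This field is stationary and finitely dependent. We claim that $\E[Y_i(0)^i]<\infty$.

The minimum of $i$ independent, nonnegative, integrable variables has a finite $i$th moment, because its $i$th power is at most their product. Since $j\ge i$, this takes care of the second sum. For the first sum, consider for $1\le l\le i$ the path from $w-y$ to $w$ that takes all its steps in direction $l$, then all those in direction $l+1$, and so on cyclically. Every coordinate of $y$ is positive, so each interior vertex of such a path determines $l$. Indeed, either the directions used so far form a proper cyclic interval starting at $l$, or all directions have been used and $l-1$ is the only unfinished one. The $i$ paths thus have disjoint interiors, and the claim follows.

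Now let $x=\sum_ic_iv_i$ and $N=\sum_ic_i\ge1$. Let $s_0=0,s_1,\dots,s_N=x$ be the sequence that makes $c_1$ jumps $v_1$, then $c_2$ jumps $v_2$, and so on. Write $s_t-s_{t-1}=v_{i(t)}$. Since $i(t)$ is nondecreasing,
\begin{equation}\label{spine}
s_t\in\Z^{i(t)},\qquad s_t-s_{t'}\in\{1,\dots,t-t'\}^{i(t)}\quad\text{for }t'<t.
\end{equation}
Split $\{1,\dots,N-1\}$ into consecutive blocks of length $j$ and a remainder of length less than $j$. In each full block select an index $t$ that minimizes $\tilde f(s_t)$. Together with $0$ and $N$, this gives $0=t_0<\dots<t_q=N$ with gaps at most $2j$. Concatenating paths,
\[D(0,x)\le\sum_{l=1}^qD(s_{t_{l-1}},s_{t_l})+\sum_{l=1}^{q-1}\tilde f(s_{t_l})\le\sum_{t=1}^NY_{i(t)}(s_t).\]
The second inequality uses \eqref{spine}. The $l$th term of the first sum occurs in the first part of $Y_{i(t)}(s_t)$ for $t=t_l$. The minimum over a block occurs in the second part of $Y_{i(t)}(s_t)$ for $t$ the last index of the block.

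For each $i$, the points $s_t$ with $i(t)=i$ form a segment in direction $v_i$ inside $B_N^i$. By Lemma \ref{lm:lines}, the right side is at most $N$ times a finite random variable that does not depend on $x$.
\end{proof}

By Proposition \ref{pr:crit}, the upper bound in (S1) holds, and so does the lower bound along sequences with $f(x_n)=o(|x_n|)$. It remains to remove this restriction.

Choose $J$ such that any $J$ sites include $2k+1$ sites at mutual distances greater than the range of dependence. Call $x\in S$ exceptional if at least $J$ sites $w$ with $|w-x|\le rJ$ have $f(w)>|x|^{1/2}$. By Markov's inequality and independence, this has probability at most $C|x|^{-k-1/2}$. That is summable over $S\setminus\{0\}$, so almost surely only finitely many $x$ are exceptional.

Let $x$ be large and not exceptional. Every path in $\Pi_{0,x}$ has a final portion that visits exactly $J$ distinct sites, and these are within distance $rJ$ of $x$. So the path meets the set
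\[U_x=\{w\in S:\ x-w\in S,\ |w-x|\le rJ,\ f(w)\le|x|^{1/2}\}.\]
Cut the path at its first visit to $U_x$. Since $a\ge0$,
\[e^{-a(0,x)}\le\sum_{w\in U_x}e^{-a(0,w)}e^{-a(w,x)}\le C\max_{w\in U_x}e^{-a(0,w)}.\]
Thus for any sequence $x_n$ as in (S1) and all large $n$, there is $w_n\in U_{x_n}$ with $a(0,x_n)\ge a(0,w_n)-C$. The lower bound applies to $w_n$, and hence to $x_n$. This proves Theorem \ref{th:indep}(a) under (N1).

\section{Continuity at the boundary and the end of the proof of Theorem \ref{th:indep}}\label{sec:cont}

We continue to assume \eqref{normal}. The hypotheses of Theorem \ref{th:indep} pass to faces, so (S1) holds on every face. If $\cA=\cC_0$, then $\cA=\ri\cA$ and there is nothing more to prove. Assume $\cA\ne\cC_0$.

By \eqref{normal}, there is a constant $\rho<1$ with $\sum_{z\in\cR'}p(z)e^{-V_x(z)}\le\rho$. For $y-x\in S$ this gives
\begin{equation}\label{kill}
g(x,y)\le(1-\rho)^{-1}\qquad\text{and}\qquad e^{-a(x,y)}\le\rho^{|y-x|/r}.
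\end{equation}
The second bound shows that $\alpha(\xi)\ge c|\xi|$. So at positive temperature the analogue of \eqref{ND} holds automatically. At zero temperature we assume \eqref{ND}, and in place of the first bound we use that every path has weight at most $1$. This is the only difference between the two cases.

We prove (S3) by induction on the dimension of the face, starting from $\cC_0$. So assume that (S3) holds on every proper face of $\cA$ other than $\{0\}$, and fix such a face $F$. By (S1) we have $\bar\alpha\le\alpha$. It remains to show that $\bar\alpha\ge\alpha$ on $F$.

Let $j=\dim F$. Choose a basis of $\cG'$ whose first $j$ vectors generate $\cG'\cap\spn F$. Use it to identify $\cG'$ with $\Z^k$ and $\spn F$ with $\R^j\times\{0\}$. In Lemmas \ref{lm:dual}--\ref{lm:peierls}, $|\cdot|$ is the maximum norm in these coordinates and $r$ is the largest norm of a step.

\begin{lemma}\label{lm:dual}
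Let $H$ be the set of $h\in\spn F$ for which there is $\e>0$ such that
\begin{equation}\label{hdef}
h\cdot y+2\e|y|\le\alpha(y)\qquad\text{for all }y\in F.
\end{equation}
Then $\alpha(\xi)=\sup_{h\in H}h\cdot\xi$ for all $\xi\in F$.
\end{lemma}

\begin{proof}
Extend $\alpha|_F$ by $+\infty$ to $\spn F$. By the induction hypothesis this function is convex, homogeneous, and lower semicontinuous. It is therefore the support function of the closed convex set
\[H'=\{h\in\spn F:h\cdot y\le\alpha(y)\text{ for all }y\in F\}.\]
Suppose $H'$ had empty interior in $\spn F$. Then $h\cdot y$ would be constant on $H'$ for some nonzero $y\in\spn F$. This would force $\pm y\in F$ and $\alpha(y)+\alpha(-y)=0$, contrary to \eqref{ND}. So the interior of $H'$ is dense in $H'$, and it is contained in $H$.
\end{proof}

Fix $h$ and $\e$ as in \eqref{hdef}, and an integer $\ell\ge r$. Partition $\Z^k$ into the flat cells
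\[Q_b=\{u\in\Z^k:\ \lfloor u_i/\ell\rfloor=b_i\text{ for }i\le j,\ \ u_i=b_i\text{ for }i>j\},\qquad b\in\Z^k.\]
A \emph{crossing} is a path with all steps in $F$ that ends the first time it is at distance at least $\ell$ from its starting point. Call a cell \emph{good} if, for every $u$ in the cell and every $v$, the crossings from $u$ to $v$ have total weight at most $e^{-h\cdot(v-u)-\e\ell}$. Otherwise call it \emph{bad}.

The state of a cell depends only on the potential at sites that have the same last $k-j$ coordinates and are within distance $\ell$ of the cell. Hence there is $m_0$, not depending on $\ell$, such that cells whose indices are at mutual distances greater than $m_0$ have independent states.

\begin{lemma}\label{lm:good}
The probability $q_\ell$ that a given cell is bad tends to $0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
By stationarity, consider $Q_0$. Let
\[\Delta_n=\max\{|a(0,y)-\alpha(y)|:y\in S\cap F,\ |y|\le n\}.\]
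By (S3) on $F$, $\Delta_n/n\to0$ almost surely.

Choose a basis $z_1,\dots,z_j\in\cR'\cap F$ of $\spn F$, and a finite set $E$ of coset representatives in $\Z^j$ for the group it generates. Let $\kappa>0$ be small and $s=\lceil\kappa\ell\rceil$. Write $u\in Q_0$ as $e+\sum_in_iz_i$ with $e\in E$, and put $u'=e+\sum_is\lfloor n_i/s\rfloor z_i$. Then $u-u'\in S\cap F$ and $|u-u'|\le C\kappa\ell\le\ell$. As $u$ ranges over $Q_0$, the point $u'$ takes at most $C\kappa^{-j}$ values.

Suppose there is a crossing from $u$ to $v$. Then $\ell\le|v-u|\le2\ell$, and all such crossings belong to $\Pi_{u,v}$. So their total weight is at most $e^{-a(u,v)}$. By \eqref{sub} and \eqref{hdef},
\begin{align*}
a(u,v)\ge a(u',v)-a(u',u)&\ge\alpha(v-u')-\alpha(u-u')-2\Delta_{3\ell}\circ T_{u'}\\
&\ge h\cdot(v-u)+2\e\ell-C\kappa\ell-2\Delta_{3\ell}\circ T_{u'}.
\end{align*}
Fix $\kappa$ with $C\kappa\le\e/2$. Then $q_\ell\le C\kappa^{-j}\,\P(\Delta_{3\ell}>\e\ell/4)\to0$.
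\end{proof}

\begin{lemma}\label{lm:peierls}
There are a constant $\lambda$ and a finite random variable $L$ such that almost surely
\[a(0,x)\ge h\cdot x-\lambda\,\hat u_F\cdot x-L\qquad\text{for all }x\in S.\]
\end{lemma}

\begin{proof}
Let $x\ne0$. Cut each path from $0$ to $x$ into consecutive pieces as follows. Suppose the next piece starts at $w$.
\begin{itemize}
\item If $w$ lies in a bad cell, the piece ends one step after the last visit of the path to that cell, or at the end of the path if the path ends in that cell. This is a piece of type B.
\item If $w$ lies in a good cell, the piece ends as soon as the path has taken a step outside $F$, has reached distance at least $\ell$ from $w$, or has ended. The piece has type G if it is a crossing, and type O otherwise.
\end{itemize}
The \emph{record} of the path consists of the number $N$ of pieces, their endpoints $w_0=0,\dots,w_N=x$, and their types. Records have the following properties.
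\begin{enumerate}[label=(\roman*)]
\item $|w_i-w_{i-1}|\le2\ell$. So there are at most $(3(4\ell+1)^k)^N$ records with $N$ pieces.
\item The indices of the cells containing $w_{i-1}$ and $w_i$ are at distance at most $r+3$.
\item There are at most $\hat u_F\cdot x+1$ pieces of type O. Indeed, each of them, except possibly the last piece of the path, contains a step outside $F$, and \eqref{expose} applies.
\item The pieces of type B start in distinct bad cells.
\end{enumerate}

If the $i$th piece has type G, the total weight of its possible values is at most $e^{-h\cdot(w_i-w_{i-1})-\e\ell}$. For the other types, \eqref{kill} and (i) bound this total by $e^{-h\cdot(w_i-w_{i-1})+C_1\ell}$, where $C_1$ does not depend on $\ell$. Put $\eta=\e/(2(C_1+\e))$.

There are at most $(2r+7)^{kN}$ sequences of $N$ cell indices that start at $0$ and have increments as in (ii). If one of them contains at least $\eta N$ distinct bad cells, then it contains at least $\eta N/(2m_0+1)^k$ bad cells with indices at mutual distances greater than $m_0$. The probability that this happens for some sequence is at most
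\[\bigl(2(2r+7)^k\bigr)^N\,q_\ell^{\,\eta N/(2m_0+1)^k}.\]
By Lemma \ref{lm:good}, we can fix $\ell$ so large that this is summable in $N$ and that $3(4\ell+1)^ke^{-\e\ell/2}\le1/2$. By the Borel--Cantelli lemma and (iv), there is a finite random $N_0$ such that every record with $N$ pieces has at most $\eta N+N_0$ pieces of type B.

Using (iii), the paths with a given record have total weight at most
\[\exp\bigl\{-h\cdot x-\e\ell N+(C_1+\e)\ell\,(\eta N+N_0+\hat u_F\cdot x+1)\bigr\}.\]
Sum over the records using (i) and the choice of $\eta$ and $\ell$. This gives
\[e^{-a(0,x)}\le\exp\bigl\{-h\cdot x+(C_1+\e)\ell\,(N_0+\hat u_F\cdot x+1)\bigr\}\sum_{N\ge1}2^{-N},\]
which is the claim with $\lambda=(C_1+\e)\ell$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:indep}]
Lemma \ref{lm:peierls} gives $\alpha(x)\ge h\cdot x-\lambda\hat u_F\cdot x$ on $S$. By homogeneity and continuity, the same bound holds for $\bar\alpha$ on all of $\cA$. Since $\hat u_F$ vanishes on $F$, we get $\bar\alpha(\xi)\ge h\cdot\xi$ for $\xi\in F$. Taking the supremum over $h\in H$ and using Lemma \ref{lm:dual} gives $\bar\alpha\ge\alpha$ on $F$. This completes the induction and proves the theorem under (N1).

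Now assume (N2). The potential $V^K=\max(V,-K)$ satisfies (N1) and the other hypotheses of the theorem. Condition \eqref{ND} is empty, since $\cC_0=\{0\}$. So the corresponding quantities $a^K$ and $\alpha^K$ satisfy (S3). We have $V^K-V=(V+K)^-$, and paths from $0$ to $x$ have at most $C|x|$ steps. Therefore
\[\varlimsup_{|x|\to\infty,\ x\in S}\frac{|a^K(0,x)-a(0,x)|}{|x|}\le C\Gamma_K.\]
Hence $|\alpha^K(\xi)-\alpha(\xi)|\le C\Gamma_K|\xi|$ on $S$, and by continuity on the relative interior of each face this holds on all of $\cA$. Letting $K\to\infty$ shows that $\alpha$ is continuous and that (S3) holds for $a$. This also gives (S1) and (S2).
\end{proof}

\section{Proof of Theorem \ref{th:green}}

Cutting a path at its first visit to $x$ gives $g(0,x)=e^{-a(0,x)}g(x,x)$. Since $g(x,x)\ge1$, we need only show that $\log g(x,x)\le o(|x|)$. Loops use only steps in $\cR_0$, where $V\ge0$. So $g(x,x)$ is bounded if the reference walk with step distribution $p$ is transient.

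Suppose the reference walk is recurrent. Then $\cR=\cR_0$ and $S=\cG'$. Let $E_\e=\{\max_zV_0(z)\ge\e\}$, and let $\cI$ be the $\sigma$-algebra of $\cG'$-invariant events. Since $g(0,0)<\infty$, almost surely there are $y\in\cG'$ and a rational $\e>0$ with $T_y\w\in E_\e$. So almost surely $\P(E_\e\,|\,\cI)>0$ for some such $\e$.

By the multiparameter ergodic theorem, the set $\{y\in\cG':T_y\w\in E_\e\}$ then has a positive limiting density in the dilates of every rational box. Hence each $x\in S$ is within distance $o(|x|)$ of a point $y$ of this set. Choose $z$ with $V_y(z)\ge\e$. By Lemma \ref{lm:flag} and loop erasure, there is a self-avoiding admissible path from $x$ to $y$ with at most $C|y-x|$ steps.

View the chain of Section \ref{sec:lyap} as the reference walk, killed during each step with probability $1-e^{-V}$. If the reference walk follows this path and then attempts the step $z$, the chain is killed before returning to $x$ with probability at least $1-e^{-\e}$. Since $1/g(x,x)$ is the probability of never returning to $x$,
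\[1/g(x,x)\ge(1-e^{-\e})\bigl(\min_{z'}p(z')\bigr)^{C|y-x|+1}=e^{-o(|x|)}.\]
This proves the theorem.\qed

\appendix
\section{A decomposition lemma}

\begin{lemma}\label{lm:flag}
There is a finite set $S_0\subset S$ such that every $x\in S$ can be written as
\[x=x_0+\sum_{i=1}^jc_i(z_1+\dots+z_i),\]
where $x_0\in S_0$, $0\le j\le k$, the steps $z_1,\dots,z_j\in\cR'$ are linearly independent, and $c_i\in\Z_+$. In particular, $x$ is a sum of at most $C|x|$ elements of $\cR'$.
\end{lemma}

\begin{proof}
For each linearly dependent $Z\subset\cR'$, fix an integer relation $\sum_{z\in Z}n^Z_zz=0$ with at least one positive coefficient. Let $L\ge1$ be an integer that bounds all the $|n_z^Z|$.

Write $x=\sum_zb_zz$ with $b_z\in\Z_+$, and let $Z=\{z:b_z\ge L\}$. If $Z$ is linearly dependent, subtract $n^Z$ from $b$ repeatedly, until some coordinate in $Z$ drops below $L$. This keeps $b$ nonnegative and changes neither $x$ nor the coordinates outside $Z$. It makes $\{z:b_z\ge L\}$ strictly smaller. So after finitely many rounds, $Z$ is linearly independent.

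The point $x_0=\sum_{z\notin Z}b_zz$ lies in a finite set that does not depend on $x$. List $Z$ as $z_1,\dots,z_j$ with $b_{z_1}\ge\dots\ge b_{z_j}$. Put $c_i=b_{z_i}-b_{z_{i+1}}$ for $i<j$, and $c_j=b_{z_j}$. This gives the stated form. By linear independence, $\sum_ib_{z_i}\le C|x-x_0|$. The last claim follows for $x\ne0$, and it is trivial for $x=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSV} J.~Baslingker, D.~Spivak, and B.~Vir\'ag. Sharp integral condition for linear growth of greedy lattice animals. arXiv:2611.24341.

\bibitem{BK} L.~E. Baum and M.~Katz. Convergence rates in the law of large numbers. \emph{Trans. Amer. Math. Soc.} 120 (1965), 108--123.

\bibitem{Bj} M.~Bj\"orklund. The asymptotic shape theorem for generalized first passage percolation. \emph{Ann. Probab.} 38 (2010), 632--660.

\bibitem{Boi} D.~Boivin. First passage percolation: the stationary case. \emph{Probab. Theory Related Fields} 86 (1990), 491--499.

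\bibitem{BD} D.~Boivin and Y.~Derriennic. The ergodic theorem for additive cocycles of $\Z^d$ or $\R^d$. \emph{Ergodic Theory Dynam. Systems} 11 (1991), 19--39.

\bibitem{CL} C.~F. Coletti and L.~R. de Lima. Asymptotic shape of subadditive processes on groups of polynomial growth. arXiv:2312.07811.

\bibitem{CD} J.~T. Cox and R.~Durrett. Some limit theorems for percolation processes with necessary and sufficient conditions. \emph{Ann. Probab.} 9 (1981), 583--603.

\bibitem{GK} G.~Grimmett and H.~Kesten. First-passage percolation, network flows and electrical resistances. \emph{Z. Wahrsch. Verw. Gebiete} 66 (1984), 335--366.

\bibitem{GJR} S.~Groathouse, C.~Janjigian, and F.~Rassoul-Agha. Existence of generalized Busemann functions and Gibbs measures for random walks in random potentials. arXiv:2306.17714.

\bibitem{JNR} C.~Janjigian, S.~Nurbavliyev, and F.~Rassoul-Agha. A shape theorem and a variational formula for the quenched Lyapunov exponent of random walk in a random potential. arXiv:2006.10871. Statement numbers refer to the arXiv text.

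\bibitem{Kaz} V.~Kazakevi\v{c}ius. An ergodic theorem for subadditive random functions on vector semigroups. arXiv:2009.03056.

\bibitem{Kes} H.~Kesten. Aspects of first passage percolation. In \emph{Lecture Notes in Math.} 1180, Springer, 1986, 125--264.

\bibitem{Kre} U.~Krengel. \emph{Ergodic Theorems}. de Gruyter, 1985.

\bibitem{Mar02} J.~B. Martin. Linear growth for greedy lattice animals. \emph{Stochastic Process. Appl.} 98 (2002), 43--66.

\bibitem{Mar04} J.~B. Martin. Limiting shape for directed percolation models. \emph{Ann. Probab.} 32 (2004), 2908--2937.

\bibitem{Mou} J.-C. Mourrat. Lyapunov exponents, shape theorems and large deviations for the random walk in random potential. \emph{ALEA} 9 (2012). arXiv:1106.3995.

\bibitem{RS} F.~Rassoul-Agha and T.~Sepp\"al\"ainen. Quenched point-to-point free energy for random walks in random potentials. \emph{Probab. Theory Related Fields} 158 (2014), 711--750.

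\bibitem{Roc} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Zer1} M.~P.~W. Zerner. Directional decay of the Green's function for a random nonnegative potential on $\Z^d$. \emph{Ann. Appl. Probab.} 8 (1998), 246--280.

\bibitem{Zer2} M.~P.~W. Zerner. Lyapounov exponents and quenched large deviations for multidimensional random walk in random environment. \emph{Ann. Probab.} 26 (1998), 1446--1476.

\end{thebibliography}

\end{document}
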